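\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}\newcommand{\KK}{\mathcal K}\newcommand{\GG}{\mathcal G}
\newcommand{\UU}{\mathcal U}\newcommand{\DD}{\mathcal D}\newcommand{\Am}{\mathcal A}
\newcommand{\Ha}{H_{\rm at}}\newcommand{\Hf}{H_{\rm f}}\newcommand{\Nf}{N_{\rm f}}
\newcommand{\Pb}{\overline P}\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}{Hypothesis}\renewcommand{\thehyp}{\Roman{hyp}}
\numberwithin{equation}{section}

\begin{document}
\title{Degenerate perturbation theory without symmetries:\\ a Rellich theorem for ground states of massless quantum fields}
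\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an atom with a finitely degenerate ground state, coupled linearly to massless bosons. We assume neither a symmetry nor that the degeneracy is lifted at a given order. If the spectral density of the coupling is analytic at zero frequency and satisfies a mild infrared condition, then for small positive coupling the ground state multiplicity is constant, and the ground state energy and projection are real analytic. The energy has an asymptotic expansion in powers and iterated logarithms of the coupling constant, and this expansion determines it. A degeneracy which survives all orders of perturbation theory is exact. Analyticity of the spectral density cannot be weakened to smoothness: we construct a three level atom whose ground state has infinitely many level crossings near zero coupling.
\end{abstract}

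\section{Introduction}

We consider Hamiltonians $H_g$ describing a quantum mechanical system, the atom, which interacts with strength $g$ with a field of massless bosons. The lowest eigenvalue of the atom is allowed to be degenerate. We ask what becomes of this degeneracy for small $g>0$.

For an isolated eigenvalue the answer is Rellich's theorem \cite{Kato}. The eigenvalue splits into analytic branches. The lowest branch is therefore analytic and of constant multiplicity on some interval $(0,g_0)$, and two branches with the same perturbation series coincide. For massless bosons the ground state energy is the threshold of the continuous spectrum, and none of these statements follows from regular perturbation theory.

The non-degenerate case is well understood. Building on the renormalization method of Bach, Fr\"ohlich and Sigal \cite{BFS}, Griesemer and Hasler \cite{GH} proved analyticity of the ground state and its energy. For the spin boson model without infrared regularization see \cite{HH,Abd}, and for asymptotic expansions see \cite{Arai,BHL}.

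In the degenerate case analyticity is known in two opposite situations, both treated by Hasler and Lange. If second order perturbation theory produces a simple lowest level, then the ground state is analytic in a cone with apex $g=0$ \cite{HL18}. (For the splitting of the hydrogen ground state see also \cite{AF}.) If a symmetry group acts irreducibly on the eigenspace, then the whole degeneracy persists and the ground state is analytic near $g=0$ \cite{HL22}. In a remark following their main theorem, the authors of \cite{HL22} suggest that in general a degeneracy is lifted at some order of perturbation theory, until what remains is protected by symmetries. To our knowledge it was not known whether a degeneracy can be lifted beyond all orders, or even whether the multiplicity is constant for small $g>0$.

In this paper we settle these two questions. If the spectral density of the coupling is analytic at zero frequency, then the three consequences of Rellich's theorem listed above hold for the ground state, with no assumption on symmetries or on the order of the splitting. If the spectral density is only smooth, all three can fail.

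The difficulty is that a partial splitting creates new small energy scales, which the soft bosons resolve. The energy then contains logarithms of $g$, and its expansion need not converge. We must nevertheless show that a function with vanishing expansion is zero. The same kind of question arises in Dulac's problem on limit cycles \cite{Il}.

The proof has three parts. First, a convergent expansion in skeleton graphs reduces the problem to a fixed point equation for a finite matrix. Skeleton graphs are a standard tool of many-body theory, and we estimate them by a tree bound as in the cluster expansion of \cite{Abd}. Second, we continue the graphs of order at most $N$ to large domains on the Riemann surface of $\log g$, with explicit control in $N$. Here we use spiral contours and a differential recursion of the kind used by Aomoto for hyperlogarithms \cite{Ao}. It is essential that the energy denominators form a totally unimodular matrix. Third, we prove that these domains are large enough to force quasianalyticity. This step adapts Ilyashenko's use of the Phragm\'en--Lindel\"of principle \cite{Il}, the relative Watson lemma \cite{MR}, and Tougeron's description of multisummable functions by approximants on shrinking domains \cite{To,RSS}. That graphs of a fixed order are tame functions is known in other field theories \cite{DGS}. Our task is to control the sum over all orders.

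The paper is organized as follows. Section~\ref{s:model} contains the model and the results. In Section~\ref{s:self} we construct the self-energy, and in Section~\ref{s:eff} the effective matrix. The analytic continuation is carried out in Section~\ref{s:cont}, and the quasianalyticity criterion is proved in Section~\ref{s:qa}. In Section~\ref{s:proof} we prove the main theorems. Section~\ref{s:ex} contains the counterexample. Appendix~\ref{s:app} collects facts about series in iterated logarithms.

\section{Model and Statement of Results}\label{s:model}

Let $\mathcal H_{\rm at}$ be a separable Hilbert space, and let $\LL$ be the space of bounded operators on it. Let $\mathcal F$ be the bosonic Fock space over $L^2(\R^3\times\Z_2)$. We write $\Omega$ for the vacuum, $P_\Omega$ for the projection onto it, $\Nf$ for the number operator, and $\Hf=d\Gamma(\omega)$ with $\omega(k)=|k|$. On $\mathcal H_{\rm at}\otimes\mathcal F$ we consider
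\[
H_g=\Ha+V(g)+\Hf+g\int\big(G(k)^*a(k)+G(k)a^*(k)\big)\,dk .
\]

\begin{hyp}\label{h1}
The operator $\Ha$ is self-adjoint, $0$ is an eigenvalue of finite multiplicity $d$, and the rest of the spectrum lies in $[2,\infty)$. The series $V(g)=\sum_{p\ge1}g^pV_p$, with $V_p=V_p^*\in\LL$, converges in norm near $g=0$. Both $G$ and $G/\omega$ belong to $L^2(\R^3\times\Z_2;\LL)$.
\end{hyp}

The numbers $0$ and $2$ only fix the origin and the unit of energy, and $V=0$ is allowed. The infrared condition is weaker than the one in \cite{GH,HL22}. For small real $g$ the operator $H_g$ is self-adjoint on $D(\Ha+\Hf)$. We set $E_g=\inf\sigma(H_g)$ and denote by $\Pi_g$ the projection onto $\ker(H_g-E_g)$. The projection onto $\ker\Ha\cong\C^d$ is denoted by $P$, and $\Pb=1-P$.

The \textbf{spectral density} of the coupling is
\[
J(\omega)=\omega^2\sum_{\lambda=1,2}\int_{S^2}G(\omega n,\lambda)^*\otimes G(\omega n,\lambda)\,dn ,\qquad\omega>0 .
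\]
It takes values in the projective tensor product of $\LL$ with itself.

\begin{hyp}\label{h2}
For some $\varepsilon\in(0,1/2)$, the function $J$ agrees almost everywhere on $(0,2\varepsilon)$ with a bounded holomorphic function on $\{|\omega|<2\varepsilon\}$.
\end{hyp}

Together the two hypotheses give $J(\omega)=O(\omega^2)$. An example is the dipole coupling $G(k)=\chi(|k|)|k|^{1/2}\epsilon(k)\cdot D$, with bounded $D$ and with a sharp, exponential or Gaussian cutoff $\chi$.

Next we describe the functions which replace Taylor polynomials. Let $\log_j$ be the $j$-fold iterated logarithm. A \textbf{monomial} is a finite product
\[
\mathfrak m=g^{a_0}\prod_{j\ge1}\big(\log_j(1/g)\big)^{a_j},\qquad a_j\in\mathbb Q .
\]
It is \textbf{small} if it tends to $0$ as $g\downarrow0$. Let $\KK$ consist of $0$ and of all germs $\mathfrak m_0\,\Phi(\mathfrak m_1,\dots,\mathfrak m_r)$, where the $\mathfrak m_i$ are monomials, $\mathfrak m_1,\dots,\mathfrak m_r$ are small, and $\Phi$ is a real convergent power series with $\Phi(0)\ne0$. A function is \textbf{flat} if it is $O(g^K)$ for every $K$.

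\begin{theorem}\label{t:main}
Suppose Hypotheses \ref{h1} and \ref{h2} hold. Then there are $g_0>0$ and $m\in\{1,\dots,d\}$ with the following properties.
\begin{itemize}
\item[(i)] For all $g\in(0,g_0)$, $E_g$ is an eigenvalue of $H_g$ of multiplicity exactly $m$.
\item[(ii)] The maps $g\mapsto E_g$ and $g\mapsto\Pi_g$ are real analytic on $(0,g_0)$. As $g\downarrow0$, $\Pi_g$ converges in norm to $P_0\otimes P_\Omega$, for some projection $P_0\le P$ of rank $m$.
\item[(iii)] For every $K$ there is $E^{(K)}\in\KK$ with $E_g=E^{(K)}+O(g^K)$.
\item[(iv)] Let $E_g'$ be the ground state energy of a second Hamiltonian satisfying both hypotheses. Then either $E_g=E'_g$ for all small $g>0$, or $E_g-E_g'\sim c\,\mathfrak m$ for a monomial $\mathfrak m$ and some $c\ne0$. In particular, the expansion (iii) determines $E_g$ for small $g$.
\end{itemize}
\end{theorem}

The splitting of the level is described by a non-negative $d\times d$ matrix $\Delta_g$, constructed in Proposition~\ref{p:eff}. Its kernel is isomorphic to $\ker(H_g-E_g)$. Up to an error $O(g^K)$, both $E_g$ and $\Delta_g$ are computed from the Feynman graphs of order at most $K$. The next theorem says that the degeneracy is lifted at finite order or not at all.

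\begin{theorem}\label{t:split}
Suppose Hypotheses \ref{h1} and \ref{h2} hold, and list the eigenvalues of $\Delta_g$ in increasing order. Each of them either vanishes for all small $g>0$, or is asymptotic to $c\,\mathfrak m$ for a monomial $\mathfrak m$ and some $c>0$.
\end{theorem}

Hypothesis \ref{h2} cannot be replaced by smoothness.

\begin{theorem}\label{t:ex}
There is a model satisfying Hypothesis \ref{h1}, with $\mathcal H_{\rm at}=\C^3$ and $\Ha=V=0$, which has the following properties. The density $J$ is supported in $[0,1]$, smooth on $[0,1)$, analytic on $(0,1)$, and $O(\omega^3)$. There is a sequence $g_n\downarrow0$ such that $E_g$ has multiplicity two at each $g_n$ and is simple for all other small $g>0$. The function $E_g$ is not differentiable at any $g_n$.
\end{theorem}

\begin{remark}\rm
Logarithms do occur in (iii), see Remark~\ref{r:log}. Our results concern the ground state as $g\downarrow0$. We do not treat resonances, or crossings in an external parameter at fixed $g\ne0$. We also do not claim that an exact degeneracy must come from a symmetry.
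\end{remark}

Below, $C$ and $c$ denote positive constants which may change from line to line. They never depend on the order of perturbation theory.

\section{The Self-Energy}\label{s:self}

Let $\pi$ be a partition of $\{1,\dots,2n\}$ into pairs, and give the $a$-th pair a momentum $k_a$ with energy $\omega_a$. A pair $\{i<i'\}$ \textbf{covers} the gap $j$ if $i\le j<i'$. Let $\omega_{\pi,j}$ be the sum of the energies of the pairs covering $j$. For $\LL$-valued functions $f_j$ set
\[
\Am_\pi[f_1,\dots,f_{2n-1}](z)=\int G_1f_1(z+\omega_{\pi,1})G_2\cdots f_{2n-1}(z+\omega_{\pi,2n-1})G_{2n}\,dk_1\cdots dk_n ,
\]
where $G_i=G(k_a)^*$ and $G_{i'}=G(k_a)$ if $\{i<i'\}$ is the $a$-th pair. Two pairs \textbf{cross} if their elements interlace. Let $\mathcal C_n$ be the set of pairings whose crossing graph is connected.

After the angular integrations, $\Am_\pi$ is an integral over $(0,\infty)^n$ which is linear in each $J(\omega_a)$. Under Hypothesis \ref{h2} we may replace $(0,\infty)$ by a \textbf{contour}
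\[
\gamma=\{e^{-x-i\varphi(x)}:x\in\R\},
\]
oriented from $0$ to $\infty$. Here $\varphi$ is real, $1$-Lipschitz, zero for $x\le\log(1/\varepsilon)$, and constant for large $x$. For all contours, $\|J(\omega)\||d\omega|$ is dominated by a single measure $\nu$ in the variable $|\omega|$ with $\int(\omega^{-1}+\omega^{-2})d\nu<\infty$. When only Hypothesis \ref{h1} is assumed, we take $\gamma=(0,\infty)$.

\begin{lemma}\label{l:tree}
We have
\[
\sum_{\pi\in\mathcal C_n}\int\Big(1+\sum_{j=1}^{2n-1}\frac1{\omega_{\pi,j}}\Big)\prod_{j=1}^{2n-1}\frac1{\omega_{\pi,j}}\prod_{a=1}^nd\nu(\omega_a)\le C^n .
\]
\end{lemma}

\begin{proof}
Write $1/\omega_{\pi,j}=\int_0^\infty e^{-t_j\omega_{\pi,j}}dt_j$, and regard the $t_j$ as the distances between $2n$ consecutive points on a line. Each pair becomes an interval, of length $\ell_a$, with weight $h(\ell_a)=\int e^{-\ell_a\omega}d\nu(\omega)$. The sum becomes an integral over all sets of $n$ intervals with connected crossing graph, modulo translations. The first factor becomes $1+\sum t_j\le\sum_a(1+\ell_a)$.

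Label the intervals, take the interval $a$ in the last sum as a root, and bound the connectedness condition by a sum over the $n^{n-2}$ spanning trees. The positions at which an interval of length $\ell$ crosses a given interval have measure at most $2\ell$. Integrating from the leaves, we obtain the bound
\[
\frac{n^{n-1}}{n!}\int(1+\ell)h(\ell)\,d\ell\,\Big(2\int\ell h(\ell)\,d\ell\Big)^{n-1}.
\]
Finally, $\int(1+\ell)h(\ell)d\ell=\int(\omega^{-1}+\omega^{-2})d\nu<\infty$.
\end{proof}

Let $|E|\le1/2$, and let $\Delta$ be an operator on $\ran P$. We define formal power series in $g$ recursively by
\begin{align}
M(z)&=-V(g)+\sum_{n\ge1}g^{2n}\sum_{\pi\in\mathcal C_n}\Am_\pi[\GG,\dots,\GG](z),\label{e:M}\\
\widehat M(z)&=PM(z)P+PM(z)\Pb\big(\Ha-E+z-\Pb M(z)\Pb\big)^{-1}\Pb M(z)P,\label{e:Mhat}\\
\GG(z)&=\big(B+z-M(z)\big)^{-1},\qquad B=\big(\Delta+\widehat M(0)\big)\oplus(\Ha-E)\Pb .\label{e:G}
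\end{align}
The inverse in \eqref{e:Mhat} is taken on $\ran\Pb$. By the Schur complement formula,
\begin{equation}\label{e:schur}
P\GG(z)P=\big(\Delta+z-\widehat M(z)+\widehat M(0)\big)^{-1}.
\end{equation}
The \textbf{self-energy} is $\Sigma(g,E,\Delta)=\widehat M(0)=\sum_{p\ge1}g^p\Sigma_p(E,\Delta)$.

Let $\Gamma\subset\C\setminus\{0\}$ contain $\gamma$. For $x=(z_1,\dots,z_n)\in\Gamma^n$ put $\#x=n$, $z_x=\sum z_i$ and $r_x=\sum|z_i|$. Let $N\in\mathbb N\cup\{\infty\}$. We call $(E,\Delta)$ \textbf{$(\Gamma,N,A)$-admissible} if
\[
\|(\Delta+z_x)^{-1}\|\le\frac A{r_x},\qquad\|(\Ha-E+z_x)^{-1}\Pb\|\le\frac A{1+r_x}
\]
whenever $\#x\le N$. The first inequality is required only for $\#x\ge1$.

\begin{proposition}\label{p:self}
For every $A$ there is $\rho>0$, independent of $\gamma$, $\Gamma$ and $N$, such that for admissible $(E,\Delta)$, $(E',\Delta')$ and all $p\le N$,
\begin{equation}\label{e:Sb}
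\begin{aligned}
\|\Sigma_p(E,\Delta)\|&\le\rho^{-p},\\
\|\Sigma_p(E,\Delta)-\Sigma_p(E',\Delta')\|&\le\rho^{-p}\big(|E-E'|+\|\Delta-\Delta'\|\big).
\end{aligned}
\end{equation}
If $N=\infty$, all the series converge for $|g|\le\rho$ and $z\in\Gamma$. They satisfy $\|M(z)\|\le1$, $\|\GG(z)\|\le C/|z|$ and $\|\widehat M(z)-\widehat M(0)\|\le|z|/2$.
\end{proposition}

\begin{proof}
In a series $f=\sum g^pf_p$ evaluated at $z_x$ we discard all orders above $N-\#x$. If two arguments occur, we use the shorter truncation. The norm $|f|=\sum\rho^p\|f_p\|$ is submultiplicative. We show by induction on the order that
\begin{equation}\label{e:ind}
|M(z_x)|\le\sqrt\rho,\qquad|M(z_x+z_y)-M(z_y)|\le\sqrt\rho\;r_x .
\end{equation}
Suppose this holds up to order $p-1$, and let $\rho$ be small. Up to that order, a Neumann series bounds the inverse in \eqref{e:Mhat} by $2A/(1+r_x)$. Hence $|\widehat M(z_x)-\widehat M(0)|\le C\sqrt\rho\,r_x$. Now \eqref{e:schur}, block inversion and the resolvent identity give, for $\#y\ge1$,
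\[
|\GG(z_y)|\le C/r_y,\qquad|\GG(z_x+z_y)-\GG(z_y)|\le Cr_x/r_y^2 .
\]
We insert this into \eqref{e:M}, telescoping the product in the case of the difference. A graph with $n$ pairs adds at most $n$ points to the argument and raises the order by $2n$, so the truncations are consistent. By Lemma~\ref{l:tree}, the left sides of \eqref{e:ind} up to order $p$ are at most $C\rho$ and $C\rho^2r_x$. This closes the induction and proves all claims except the Lipschitz bound.

Let $\eta=\sup_x|M(z_x)-M'(z_x)|\le2\sqrt\rho$ and $\vartheta=|E-E'|+\|\Delta-\Delta'\|$. The resolvent identity gives
\[
|\widehat M(0)-\widehat M'(0)|\le C(\eta+\sqrt\rho\,\vartheta),\qquad|\GG(z_y)-\GG'(z_y)|\le C(\eta+\vartheta)/r_y^2 .
\]
By Lemma~\ref{l:tree}, $\eta\le C\rho^2(\eta+\vartheta)$. For small $\rho$ this yields \eqref{e:Sb}.
\end{proof}

By dominated convergence, the coefficients are holomorphic in any parameter on which $E$, $\Delta$ and $z$ depend holomorphically within the admissible set. For $\gamma=(0,\infty)$, reflecting the pairings shows that
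\begin{equation}\label{e:refl}
\Sigma_p(\overline E,\Delta^*)=\Sigma_p(E,\Delta)^* .
\end{equation}

Recall that a matrix is \textbf{totally unimodular} if all its minors are $0$ or $\pm1$. A $0$-$1$ matrix whose ones are consecutive in each column has this property. The property is preserved by direct sums, by repeating rows, and by deleting rows or columns \cite[Ch.~19]{Sch}.

\begin{lemma}\label{l:graphs}
Suppose in addition that $(\Delta+z_x)^{-1}$ is bounded uniformly for $0\le\#x\le N$. Then $\Sigma_p$ is a sum of at most $(Cp)^p$ terms. Up to sign, each term is an integral over at most $p/2$ energies $\omega=(\omega_a)$ of a product of at most $p$ vertices $V_i$, $G$, $G^*$. The vertices alternate with propagators
\[
(\Delta+s_j\cdot\omega)^{-1}P\qquad\text{or}\qquad(\Ha-E+s_j\cdot\omega)^{-1}\Pb ,
\]
and the $s_j$ are the rows of a totally unimodular $0$-$1$ matrix.
\end{lemma}

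\begin{proof}
Expand \eqref{e:M}--\eqref{e:G} completely. A term is specified by its word of vertices, the pairing, the choice of $P$ or $\Pb$ in each propagator, and the nested family of subwords which come from the counterterm $\widehat M(0)$. There are at most $p^p$ pairings, and at most $C^p$ choices for the other data.

The propagators inside a marked subword contain no energies from outside it. Thus the matrix $(s_j)$ is a direct sum, with one summand for the whole word and one for each marked subword. In each summand, every energy occurs in consecutive propagators.
\end{proof}

\section{The Effective Matrix}\label{s:eff}

Let $\Gamma_0=\{z\ne0:|\arg z|\le\pi/4\}$ and $\gamma=(0,\infty)$. If $E\in[-1/2,1/2]$ and $\Delta\ge0$, then $(E,\Delta)$ is $(\Gamma_0,\infty,2)$-admissible. We write $\langle T\rangle_\Omega$ for the compression of $T$ to $\mathcal H_{\rm at}\otimes\Omega$.

\begin{proposition}\label{p:eff}
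Suppose Hypothesis \ref{h1} holds and $g>0$ is small. Then
\begin{equation}\label{e:fix}
\Delta+E+\Sigma(g,E,\Delta)=0
\end{equation}
has exactly one solution with $E\in[-1/2,1/2]$, $\Delta\ge0$ and $\ker\Delta\ne0$. For this solution $E=E_g$, and we write $\Delta=\Delta_g$. Both are $O(g)$. The projection $P\otimes P_\Omega$ maps $\ran\Pi_g$ bijectively onto $\ker\Delta_g\otimes\Omega$, and $\|(1-P\otimes P_\Omega)\Pi_g\|\to0$ as $g\downarrow0$.
\end{proposition}

\begin{proof}
The solutions are the fixed points of
\begin{equation}\label{e:map}
(E,\Delta)\mapsto\big(\lambda,-\Sigma(g,E,\Delta)-\lambda\big),\qquad\lambda=\min\sigma\big(-\Sigma(g,E,\Delta)\big).
\end{equation}
By \eqref{e:Sb} and \eqref{e:refl}, this map preserves $[-1/2,1/2]\times\{\Delta\ge0\}$, and its values and its Lipschitz constant are $O(g)$. So there is a unique fixed point. At this point $B=\Ha-E$.

\smallskip\noindent\underline{Step 1}: $\GG(z)=\langle(H_g-E+z)^{-1}\rangle_\Omega$ for large $z>0$.

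Expand the right side in a Neumann series in the field term and apply Wick's theorem. This gives a sum over all pairings. For large $z$ the sum converges absolutely, since it is dominated by the Neumann series of a scalar model with coupling function $\|G(k)\|$.

Cut a pairing at all gaps which are not covered. In each piece, the component of the crossing graph containing the first vertex also contains the last one. Every other pair lies inside a single gap of this component. Summing over the contents of these gaps shows that the right side has the form \eqref{e:G}, with a bounded $M$ satisfying \eqref{e:M}. By Lemma~\ref{l:tree}, the distance $\eta$ of two such functions $M$ in the supremum norm on $[z_0,\infty)$ obeys $\eta\le Cg^2\eta$ if $z_0$ is large. Hence they coincide.

\smallskip\noindent\underline{Step 2}: $E_g\ge E$.

The function $\GG$ is holomorphic in the interior of $\Gamma_0$. By Step 1 and Stieltjes inversion,
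\begin{equation}\label{e:supp}
1_{H_g<E}\,P_\Omega=0 .
\end{equation}
For $\mu>0$ let $H^\mu=H_g+\mu\Nf$ and $E^\mu=\inf\sigma(H^\mu)$. Then $E^\mu\to E_g$ as $\mu\downarrow0$. Let $\psi$ be a unit vector in the spectral subspace of $H^\mu$ for $[E^\mu,E^\mu+\eta]$. The pull-through formula reads
\[
a(k)\psi=(H^\mu-E^\mu+|k|+\mu)^{-1}\big(a(k)(H^\mu-E^\mu)\psi-gG(k)\psi\big).
\]
It gives $\|\Nf^{1/2}\psi\|\le C_\mu\eta+g\|G/\omega\|$. Letting $\eta\downarrow0$ and then $\mu\downarrow0$, we find unit vectors $\psi_n$ with $\langle\psi_n,H_g\psi_n\rangle\to E_g$ and $\|P_\Omega\psi_n\|\ge1/2$. If $E_g<E$, this contradicts \eqref{e:supp}.

\smallskip\noindent\underline{Step 3}: The eigenspace.

The identity of Step 1 now holds for all $z>0$. So $z\GG(z)\to\langle1_{H_g=E}\rangle_\Omega$ strongly as $z\downarrow0$. By \eqref{e:schur} and Proposition~\ref{p:self},
\[
(\Delta+3z/2)^{-1}\le P\GG(z)P\le(\Delta+z/2)^{-1}.
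\]
Hence $P\langle1_{H_g=E}\rangle_\Omega P$ has range $\ker\Delta\ne0$. It follows that $E=E_g$, and that $P\otimes P_\Omega$ maps $\ran\Pi_g$ onto $\ker\Delta\otimes\Omega$.

For a normalized ground state $\psi$, the pull-through formula gives $\|\Nf^{1/2}\psi\|=O(g)$. The inequality $H_g\ge\Ha-Cg$ gives $\|\Pb\psi\|^2=O(g)$. This proves the last claim, and injectivity follows from it.
\end{proof}

\begin{proposition}\label{p:asym}
Suppose Hypotheses \ref{h1} and \ref{h2} hold. For every $K$ there are $E^{(K)}\in\KK$ and a matrix $\Delta^{(K)}\ge0$ with entries in $\KK+i\KK$ such that
\[
|E_g-E^{(K)}|+\|\Delta_g-\Delta^{(K)}\|=O(g^K).
\]
\end{proposition}

\begin{proof}
Let $E\in[-1/2,1/2]$ and $0<\Delta\le1$. In a term of Lemma~\ref{l:graphs}, split each integration at $\varepsilon$ and integrate out the energies above $\varepsilon$. The $P$-propagators which contain no such energy have rational matrix elements. All other factors combine to functions of $(E,\Delta,\omega)$ which are real analytic near the compact set given by $|E|\le1/2$, $0\le\Delta\le1$, $0\le\omega_a\le\varepsilon$. The remaining integrand is therefore globally subanalytic. By fact (F2) of Appendix~\ref{s:app}, the entries of $\Sigma_p$ are polynomials in globally subanalytic functions of $(E,\Delta)$ and their logarithms.

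In \eqref{e:map} replace $\Sigma(g,E,\Delta)$ by $\sum_{p\le K}g^p\Sigma_p(E,\Delta+g^K)$. By \eqref{e:Sb} this changes the map by $O(g^{K+1})$. Iterate the new map $K$ times, starting from $(0,0)$. The result is within $O(g^K)$ of $(E_g,\Delta_g)$. By Lemma~\ref{l:K}(a) it has the required form.
\end{proof}

\section{Analytic Continuation of the Self-Energy}\label{s:cont}

In this section both hypotheses are assumed. Fix $1\le m\le d$ and write $\C^d=\C^m\oplus\C^{d-m}$. We consider $|E|\le1/2$ and matrices
\begin{equation}\label{e:param}
\Delta=S\big(0\oplus(\delta+X)\big)S^{-1},\qquad\delta={\rm diag}(\delta_1,\dots,\delta_{d-m}),\quad\delta_i=e^{-u_i},
\end{equation}
with $\|S\|,\|S^{-1}\|\le2$. Put $\delta_{\min}=\min|\delta_i|$. If $m=d$, the second block is absent.

\subsection{Spiral contours}

Let $2\le N<\infty$ and $\tau=2/\log(10N)$. A contour is \textbf{adapted} to $u=(u_i)$ if $\varphi$ is $\tau$-Lipschitz and $|\im u_i-\varphi(\re u_i)|<1/2$ for all $i$.

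\begin{lemma}\label{l:spiral}
(a) Let $\gamma$ be adapted to $u$, and let $x\in\gamma^n$ with $n\le N$. Then $|z_x|\ge r_x/6$ and $|\delta_i+z_x|\ge(|\delta_i|+r_x)/6$.

(b) Let $u_*\ge\log(1/\varepsilon)$ be real, with $\re u_i\ge u_*$ for all $i$. Suppose that
\begin{equation}\label{e:adapt}
|\im(u'-u'')|\le\tau|\re(u'-u'')|+1/4\qquad\text{for all }u',u''\in\{u_*\}\cup\{u_i\}.
\end{equation}
Then there is an adapted contour with $|\im u_i-\varphi(\re u_i)|\le1/4$, for which $\varphi$ vanishes on $(-\infty,u_*]$ and is constant beyond $\max\re u_i$.
\end{lemma}

\begin{proof}
(a) Call a summand large if its modulus is at least $1/(10N)$ times the largest modulus. Let $\Xi$ be the sum of the moduli of the large summands. Their arguments lie in an interval of length $\tau\log(10N)+1/2=5/2$. So their sum has modulus at least $\Xi\cos(5/4)>0.3\,\Xi$. The moduli of the other summands add up to at most $\Xi/10$. Since $0.2/1.1>1/6$, the claim follows.

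(b) For $x\le\max\re u_i$ take
\[
\varphi(x)=\min\Big\{\tau(x-u_*)_+,\ \min_i\big(\im u_i+\tfrac14+\tau|x-\re u_i|\big)\Big\}.\qedhere
\]
\end{proof}

Part (a) also applies with $t-E$ in place of $\delta_i$, for any $t\ge2$. So if $\gamma$ is adapted and $\|X\|\le\delta_{\min}/12$, then $(E,\Delta)$ is $(\gamma,N,48)$-admissible. For $p\le N$, let $T_{p,q}=T_{p,q}(u;E,S,X)$ be the term of degree $q$ in the Taylor series of $\Sigma_p(E,\Delta)$ in $X$. By \eqref{e:Sb} and Cauchy's estimate,
\begin{equation}\label{e:fine}
\|T_{p,q}\|\le\rho^{-p}\big(12\|X\|/\delta_{\min}\big)^q .
\end{equation}
Suppose $\gamma$ is also adapted to a further point $u_0$. We define $T^{\rm reg}_{p,q}$ by replacing the block $0$ in \eqref{e:param} by $\delta_0=e^{-u_0}$. In the same way,
\begin{equation}\label{e:reg}
\|T^{\rm reg}_{p,q}-T_{p,q}\|\le4|\delta_0|\,\rho^{-p}\big(12\|X\|/\delta_{\min}\big)^q .
\end{equation}

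Neither function depends on the choice of the adapted contour. Indeed, the functions $\varphi$ adapted to given points form a convex set. For $T^{\rm reg}_{p,q}$, the integrands in Lemma~\ref{l:graphs} are nonsingular during the deformation, so the theorem of Cauchy and Stokes applies. For $T_{p,q}$, deform $\varphi$ in small steps. In each step take $u_0=x+i\varphi(\infty)$, and let $x\to\infty$ using \eqref{e:reg}. Consequently both functions are holomorphic on the open set of those $u$ which admit an adapted contour.

\subsection{Arbitrary winding numbers}

A spiral can turn only by a bounded angle while its radius shrinks by a factor $N$. The next lemma removes this restriction, at the price of a cruder bound. In it $\delta$ denotes a vector in $\C^r$, and lengths are measured in the maximum norm.

Let $\eta=\varepsilon/(8N)$. Let $\gamma_0$ be a path from $0$ to $\varepsilon$ in $\{\re\omega\ge-\eta,\ |\omega|\le\varepsilon\}$, of length at most $1$. For $n<N$ put
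\[
\mathcal O_n=\Big\{(\omega,\delta)\in\C^n\times\C^r:\ {\rm dist}(\omega_a,\gamma_0)<\frac{(n+1)\eta}N,\ \ |\delta_i|<\frac\eta{2N^2}\Big\}.
\]
On $\mathcal O_n$ we have, for every $0$-$1$ vector $s$,
\begin{equation}\label{e:hard}
\re(\varepsilon+\delta_i+s\cdot\omega)\ge\varepsilon/2 .
\end{equation}

\begin{lemma}\label{l:wind}
Let $0<\beta\le\varepsilon/2$. Let $\delta(t)$, $0\le t\le1$, be a path of length at most $\ell$ with $|\delta_i(t)|<\eta/(2N^2)$, and suppose that
\begin{itemize}
\item[(a)] $|\delta_i(0)+z|\ge\beta$ whenever $z$ is a sum of fewer than $N$ points of $\gamma_0$;
\item[(b)] $|l\cdot\delta(t)|\ge\beta$ for all $t$ and all $l\in\Z^r$ with $0<\sum|l_i|\le N$.
\end{itemize}
Let $f$ be bounded and holomorphic on $\mathcal O_n$. Let $s_1,\dots,s_L$, with $L\le N$, be the rows of a totally unimodular $0$-$1$ matrix. Then the germ at $\delta(0)$ of
\[
I(\delta)=\int_{\gamma_0^n}f(\omega,\delta)\prod_{j=1}^L(\delta_{i_j}+s_j\cdot\omega)^{-1}d\omega
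\]
continues analytically along the path, and there
\[
|I|\le\|f\|_\infty\,\Xi^{n+L},\qquad\Xi=8N^2(1+\ell)/\beta .
\]
The continuation is holomorphic in any parameters on which $f$ depends holomorphically.
\end{lemma}

\begin{proof}
We use induction on $n+L$, the case $n=L=0$ being trivial. Put $D_j=\delta_{i_j}+s_j\cdot\omega$. By Cramer's rule and total unimodularity, the linear relations among the rows are spanned by relations $\sum c_js_j=0$ with $c_j\in\{0,\pm1\}$. For each of these, $\sum c_jD_j=l\cdot\delta$ with $l\in\Z^r$ and $\sum|l_i|\le N$.

Suppose that $l\ne0$ for one such relation. Insert $1=\sum c_jD_j/(l\cdot\delta)$ into the integral. Then $I$ is $(l\cdot\delta)^{-1}$ times a signed sum of at most $N$ integrals with $L-1$ denominators. The claim follows from (b) and the induction hypothesis.

Otherwise $n\ge1$, and there is a linear map $h:\C^r\to\C^n$ with $s_j\cdot h(\delta)=\delta_{i_j}$ for all $j$. We obtain it by inverting a maximal nonsingular submatrix. The inverse has entries $0,\pm1$, so $|h(\delta)|\le n|\delta|$. Set
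\[
\tilde I(\delta,\delta')=\int_{\gamma_0^n}f\big(\omega+h(\delta-\delta'),\delta'\big)\prod_jD_j^{-1}\,d\omega ,
\]
so that $I(\delta)=\tilde I(\delta,\delta)$. For fixed $\delta'$, the integrand depends on $(\omega,\delta)$ only through $\omega+h(\delta)$. Therefore
\begin{equation}\label{e:faces}
d_\delta\tilde I=\sum_{a=1}^n\big(I_a^\varepsilon-I_a^0\big)\,dh_a(\delta),
\end{equation}
where $I_a^\varepsilon$ and $I_a^0$ are the integrals over the faces $\omega_a=\varepsilon$ and $\omega_a=0$.

Since $|h(\delta-\delta')|<\eta/N$, these are integrals of the same type on $\mathcal O_{n-1}$, with parameter $\delta'$. In $I_a^\varepsilon$ we absorb the denominators containing $\omega_a$ into $f$. By \eqref{e:hard}, each of them costs a factor $2/\varepsilon\le\Xi$. By induction, the face integrals continue along the path and are bounded by $\|f\|_\infty\Xi^{n+L-1}$. By (a), $|\tilde I(\delta(0),\delta')|\le\|f\|_\infty\beta^{-L}$. Integrating \eqref{e:faces}, we continue $\tilde I$ along the path, with
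\[
|\tilde I|\le\|f\|_\infty(1+2n^2\ell)\,\Xi^{n+L-1}\le\|f\|_\infty\Xi^{n+L}.
\]
Now set $\delta'=\delta$.
\end{proof}

\subsection{Continuation in the coupling constant}

From now on $g=e^{-w}$. For $R\ge2$ let
\[
\DD_R=\{w\ne0:\re w\ge R|w|^{1/2}\}.
\]
We use the Phragm\'en--Lindel\"of principle in the following form.

\smallskip\noindent
(PL) \emph{Let $f$ be holomorphic and of exponential type on a right half plane or on $\DD_R$. If $f$ is bounded on the real axis, then $|f|$ is bounded by its supremum over the boundary.}

\smallskip\noindent
To see this, apply the usual principle to the upper and lower halves of the domain, each of which lies in a quadrant. This shows that $f$ is bounded. Then use the maximum principle for bounded functions.

Fix positive germs $\delta_1,\dots,\delta_{d-m}\in\KK$ which are $O(g)$. By Lemma~\ref{l:K}(b), for large $R$ they extend to $\DD_R$ as $\delta_i=e^{-u_i(w)}$, where $u_i(w)=\kappa_iw+v_i(w)$ with $\kappa_i\ge1$ and
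\begin{equation}\label{e:u}
\re v_i(w)=a_i\log|w|+O(\log\log|w|),\qquad\im v_i(w)=a_i\arg w+o(1).
\end{equation}
Fix a positive integer $\kappa>\max\kappa_i$. Then $\delta_{\min}\ge|g|^\kappa$ on $\DD_R$ for large $R$. Put $\theta=9/5$, so that $\pi/2<\theta<2$. Given $\alpha\in(0,1/2)$ and $C_0>0$, define $\UU_N=\UU_N'\cup\UU_N''$ by
\begin{align*}
\UU_N'&=\Big\{w\in\DD_R:\ |\im w|\le\alpha+\theta\,\frac{\re w}{\log N}\Big\},\\
\UU_N''&=\Big\{w\in\DD_R:\ \re w\ge C_0\log N,\ \ |\arg w|\le\alpha+\theta\,\frac{\log|w|}{\log N}\Big\}.
\end{align*}
On $\DD_{\sqrt N}$ we have $|w|\ge\re w\ge N$. Hence
\begin{equation}\label{e:incl}
\DD_{\sqrt N}\subset\UU''_N\qquad\text{for large }N .
\end{equation}

\begin{proposition}\label{p:cont}
Let $\alpha$ be sufficiently small, and let $C_0$, $R$ and $N_0$ be sufficiently large. For $N\ge N_0$ and $p+q\le N$, the function $T_{p,q}(u(w);E,S,X)$ extends holomorphically from real $w$ to $\UU_N$, jointly with $E$, $S$ and $X$. If $\|X\|\le|g|^{\kappa+1}$, then
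\begin{equation}\label{e:key}
\|g^pT_{p,q}\|\le|g|^{(p+q)/2}.
\end{equation}
\end{proposition}

\begin{proof}
Each of the sets $\UU_N'$ and $\UU_N''$ meets every circle $|w|={\rm const}$ in an arc around the real axis, or not at all. So their intersection is connected, and we may treat them separately.

On $\UU_N'$ we have $|\arg w|\le\alpha+\theta/\log N$, which is small. Since $\theta<2$, \eqref{e:u} implies \eqref{e:adapt} with $u_*=\log(1/\varepsilon)$. Thus an adapted contour exists, and \eqref{e:key} follows from \eqref{e:fine}.

Now fix $w_*\in\UU_N''$, and put $\Lambda=N|w_*|$ and $n=p+q$. All constants below are independent of $w_*$, $N$ and $C_0$. We freeze the slowly varying factors, setting $v_i=v_i(w_*)$ and $y_i=e^{-v_i}$, and we consider
\[
u_i=\kappa_is+v_i\quad(i\ge1),\qquad u_0=\kappa s+\zeta .
\]
We write $T(s)$ and $T^{\rm reg}(s,\zeta)$ for the corresponding values of $T_{p,q}$ and $T^{\rm reg}_{p,q}$.

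By \eqref{e:u}, $\Lambda^{-C}\le|y_i|\le\Lambda^C$ and $|\im v_i|\le C$. Let $s\ge s_1=C_1\log\Lambda$ be real, let $\zeta=0$, and take $u_*=\log(8N/\varepsilon)$. For pairs with $\kappa_i=\kappa_j$, \eqref{e:adapt} follows from \eqref{e:u}, the definition of $\UU_N''$, and $\theta<2$. For all other pairs it holds if $C_1$ is large. So Lemma~\ref{l:spiral}(b) provides an adapted contour, which stays adapted for all real $\zeta\ge0$. We shall continue $T(s)$ to the half plane $\re s\ge s_1$.

\smallskip\noindent\underline{Step 1}: We may assume that $|l\cdot y|\ge\Lambda^{-C}$ for all integer vectors $l$ with $0<\sum|l_i|\le N$.

Let $b_i=(2N+1)^i$. Then $l\cdot b$ is a nonzero integer for each such $l$. Choose $t_0=\Lambda^{-C}$ so that $t_0b_i\le|y_i|/100$. The contours remain adapted when $y$ is replaced by $y+tb$ with $|t|\le t_0$. The functions $t\mapsto l\cdot(y+tb)$ have at most $(2N+1)^d$ zeros in total. Hence there is a circle $|t|=t_1\le t_0$ on which all of them have modulus at least $\Lambda^{-C}$. For real $s$, $T(s)$ is the mean of its values over this circle. So it suffices to continue and estimate these values. The constant $C$ here does not depend on $C_1$.

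\smallskip\noindent\underline{Step 2}: $T^{\rm reg}$ extends holomorphically to $\re s\ge s_1$, $\re\zeta\ge0$. For some integer $k\le Cn$,
\begin{equation}\label{e:crude}
\|T^{\rm reg}(s,\zeta)\|\le\big(\Lambda\,|1+s|\,|1+\zeta|\,e^{\re s+\re\zeta}\big)^{k}\,\|X\|^q .
\end{equation}

Take the contour belonging to $(s,\zeta)=(s_1,0)$, and let $\gamma_0$ be its part in $|\omega|\le\varepsilon$. It is real for $|\omega|\ge\eta$. In Lemma~\ref{l:graphs}, expand in $X$, write out the matrix indices in $\C^d$, and split each contour at $\varepsilon$. Each entry of $T^{\rm reg}$ becomes a sum of at most $(Cn)^n$ integrals as in Lemma~\ref{l:wind}, in the variables $\delta=(\delta_0,\dots,\delta_{d-m})$. Each has at most $n/2$ energies and at most $n$ denominators. The function $f$ collects the vertices, the $\Pb$-propagators, and the propagators containing an energy above $\varepsilon$, integrated over these energies. By \eqref{e:hard}, $f$ is holomorphic on the required domain and bounded by $C^n\|X\|^q$.

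Let $C_1$ be large. Then $|\delta_i|<\eta/(2N^2)$ for $\re s\ge s_1$ and $\re\zeta\ge0$. Consider a sum $l\cdot\delta$ as in Lemma~\ref{l:wind}(b). Either it contains only $\delta_0$, or by Step 1 its terms with the smallest $\kappa_i$ dominate all others. In both cases
\[
|l\cdot\delta|\ge\beta:=\Lambda^{-C}e^{-\kappa\re s-\re\zeta}.
\]
The same lower bound holds along the segment from $(s_1,0)$ to $(s,\zeta)$. The image of this segment has length at most $C(|s|+|\zeta|)$. Condition (a) of Lemma~\ref{l:wind} follows from Lemma~\ref{l:spiral}(a). So Lemma~\ref{l:wind} continues $T^{\rm reg}$ along all these segments, and it gives \eqref{e:crude}. For real $s$ and $\zeta$, the continuation agrees with the earlier definition by analyticity.

\smallskip\noindent\underline{Step 3}: Removal of the regularization.

Let $s\ge s_1$ be real. By \eqref{e:reg}, \eqref{e:crude} and (PL), the function
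\[
\big(T^{\rm reg}(s,\zeta)-T(s)\big)e^\zeta(1+\zeta)^{-k}
\]
is bounded on $\re\zeta\ge0$. Its product with $(1+\zeta)^{-2}$ therefore has integral zero over $i\R$. Computing the integral of $e^\zeta(1+\zeta)^{-k-2}$ by the residue at $-1$, we obtain
\[
T(s)=\frac{e\,(k+1)!}{2\pi i}\int_{i\R}T^{\rm reg}(s,\zeta)\,e^\zeta(1+\zeta)^{-k-2}\,d\zeta .
\]
The right side is holomorphic for $\re s\ge s_1$, and it is bounded by $\Lambda^{Cn}|1+s|^ke^{k\re s}\|X\|^q$.

\smallskip\noindent\underline{Step 4}: Removal of the exponential growth.

The function $T(s)e^{-q\kappa s}(1+s)^{-k}$ is bounded on the real axis by \eqref{e:fine}. On the line $\re s=s_1$ it is at most $\Lambda^{Cn}\|X\|^q$, because $e^{s_1}=\Lambda^{C_1}$. By (PL), the same bound holds on the half plane. For large $C_0$ and $R$ we have $\re w_*>s_1$, and hence
\[
\|T(w_*)\|\le\Lambda^{Cn}e^{q\kappa\re w_*}\|X\|^q .
\]
For $\|X\|\le|g|^{\kappa+1}$ this gives $\|g^pT(w_*)\|\le(\Lambda^C|g|)^n$. Enlarging $C_0$ and $R$, we have $\Lambda^C\le|g|^{-1/2}$, which proves \eqref{e:key}.

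\smallskip
Finally, all steps are holomorphic in $E$, $S$, $X$, and in $v$ near $v(w_*)$. The result does not depend on the choices made, since it is the continuation of a given function of large real $s$. Setting $s=w$ and $v=v(w)$ therefore defines a holomorphic function on $\UU_N''$. For real $w$ it is the original function.
\end{proof}

\section{A Quasianalyticity Criterion}\label{s:qa}

The following statement uses only the shape of the domains $\UU_N$.

\begin{proposition}\label{p:qa}
Let $F:[R^2,\infty)\to\C$. Suppose that for every large $N$ there is a holomorphic function $F_N$ on $\UU_N$ with $|F_N|\le1$ and
\[
|F(w)-F_N(w)|\le e^{-Nw/4}\qquad\text{for }w\ge R^2 .
\]
If $F(w)=O(e^{-Kw})$ for every $K$, then $F(w)=0$ for all large $w$.
\end{proposition}

For the proof we need two lemmas.

\begin{lemma}\label{l:pl}
(a) Let $f$ be holomorphic on $\DD_R$, with $|f|\le1$, and with $f=O(e^{-aw})$ on the real axis for some $a>0$. Then
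\[
|f(w)|\le\exp\big(-a(\re w-2R|w|^{1/2})\big).
\]

(b) Let $x_0\le x_1$. Let $f$ be holomorphic on $[x_0-1,x_1+2]+i[-h,h]$, with $|f|\le1$, and with $|f|\le e^{-A}$ on $[x_1,x_1+1]$. Then
\[
|f(x_0)|\le\exp\big(-c_hA\,e^{-\pi(x_1-x_0)/(2h)}\big),
\]
where $c_h>0$ depends only on $h$.
\end{lemma}

\begin{proof}
(a) Apply (PL) to $f(w)\exp(a(w-2Rw^{1/2}))$. On the boundary of $\DD_R$ the exponent has non-positive real part.

(b) Apply the two constants theorem in the rectangle $[x_1-1,x_1+2]+i[-h,h]$, slit along $[x_1,x_1+1]$. With Hopf's lemma this gives $\log|f(x_1+iy)|\le-c_hA\cos(\pi y/2h)$. On $x_0-1\le x\le x_1$, compare $\log|f(x+iy)|$ with the harmonic function
\[
-c_hA\cos\Big(\frac{\pi y}{2h}\Big)\frac{\sinh(\pi(x-x_0+1)/2h)}{\sinh(\pi(x_1-x_0+1)/2h)} .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:boot}
Let $f$ be a function on a half line, and let $b>0$. Suppose that for every $a\in(0,b)$ and all large $N$ there is a holomorphic function $f_N$ on
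\[
\{v:\ a\log N\le\re v\le b\log N,\ \ |\im v|\le\theta\re v/\log N\},
\]
with $|f_N|\le1$, and with $|f-f_N|\le e^{-N}$ at the real points. If the bound $|f(v)|\le\exp(-e^{\beta v})$ holds for large $v$ with some $\beta>1/b$, then it holds for large $v$ with every $\beta$.
\end{lemma}

\begin{proof}
Fix $\theta_1\in(\pi/2,\theta)$ and a small $\eta>0$, and put $\beta_1=(1+\eta)\beta$. For large $v$ let
\[
N=\lceil e^{\beta_1v}\rceil,\qquad x_0=v,\qquad x_1=\frac{\log N}\beta,\qquad h=\frac{\theta_1}{\beta_1}.
\]
The rectangle of Lemma~\ref{l:pl}(b) lies in the domain of $f_N$, and $|f_N|\le2e^{-N}$ on $[x_1,x_1+1]$. Since $x_1-x_0=\eta v+o(1)$, we obtain
\[
|f(v)|\le e^{-N}+\exp\big(-c\,e^{\beta_1(1-\pi\eta/2\theta_1)v}\big).
\]
For small $\eta$, the factor $(1+\eta)(1-\pi\eta/2\theta_1)$ exceeds $1$. It does not depend on $\beta$, so iteration proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:qa}]
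All estimates on $F$ are for large real $w$. Note that $|F-F_N|\le e^{-N}$, since $R\ge2$.

\smallskip\noindent\underline{Step 1}: $|F(w)|\le\exp(-w^{3/2})$.

On the real axis $F_N=O(e^{-Nw/4})$. By \eqref{e:incl} and Lemma~\ref{l:pl}(a), $|F_N(w)|\le e^{-Nw/8}$ for $w\ge16N$. Choose $N=\lfloor w/16\rfloor$.

\smallskip\noindent\underline{Step 2}: $|F(w)|\le\exp(-w^\beta)$ for every $\beta$.

Apply Lemma~\ref{l:boot} to $F(e^v)$ and $F_N(e^v)$, with $b=4/5$. Since $\theta b<\pi/2$, the exponential function maps the domain of that lemma into $\UU_N''$ for large $N$. Step 1 provides the initial exponent $3/2>1/b$.

\smallskip\noindent\underline{Step 3}: $|F(w)|\le\exp(-e^{cw})$ for some $c>0$.

Let $N=\lfloor e^{w/(4C_0)}\rfloor$ and $\beta=\pi/\alpha$. Apply Lemma~\ref{l:pl}(b) to $F_N(e^v)$, with $x_0=\log w$, $x_1=(\log N)/\beta$ and $h=\alpha$. The rectangle is mapped into $\UU_N''$. By Step 2, $|F_N(e^v)|\le2e^{-N}$ on $[x_1,x_1+1]$. Hence $|F(w)|\le e^{-N}+\exp(-cN^{1/2})$.

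\smallskip\noindent\underline{Step 4}: Conclusion.

Apply Lemma~\ref{l:boot} with $v=w$ and large $b$, now using $\UU_N'$. It gives $|F(w)|\le\exp(-e^{\beta w})$ for every $\beta$. Fix $\beta>\pi/(2\alpha)$ and a large $x_0$. The half strip $[x_0-1,\infty)+i[-\alpha,\alpha]$ lies in every $\UU_N'$. For large $x_1$ and $N\ge e^{\beta x_1}$, Lemma~\ref{l:pl}(b) yields
\[
|F(x_0)|\le e^{-N}+\exp\big(-c\,e^{\beta x_1-\pi(x_1-x_0)/(2\alpha)}\big).
\]
Letting $x_1\to\infty$, we find $F(x_0)=0$.
\end{proof}

\section{Multiplicity and Analyticity of the Ground State}\label{s:proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:split}]
Theorem~\ref{t:main}(iii) is contained in Proposition~\ref{p:asym}. By the same proposition and Lemma~\ref{l:K}(a), each eigenvalue of $\Delta_g$ is approximated to every order by elements of $\KK$. So it is either flat or asymptotic to a positive multiple of a monomial. Let $m\ge1$ be the number of flat eigenvalues. We must show that they vanish.

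Let $\kappa$ be a positive integer larger than the exponents of $g$ in the monomials of the other eigenvalues, and put $K=\kappa+2$. By Lemma~\ref{l:K}(a) and semialgebraic choice, $\Delta^{(K+1)}$ is diagonalized by a unitary matrix $U$ with entries in $\KK+i\KK$, with the eigenvalues in increasing order. Let $\delta$ be the diagonal matrix of the $d-m$ largest eigenvalues, and let $E^0=E^{(K+1)}$. Then
\begin{equation}\label{e:base}
|E_g-E^0|+\|\Delta_g-U(0\oplus\delta)U^{-1}\|=O(g^{K+1}).
\end{equation}
By Lemma~\ref{l:K}(b), the functions $E^0$, $\delta$ and $U$ extend holomorphically to $\DD_R$. There $E^0$ and $\delta$ tend to $0$, and $U$ tends to a unitary matrix. We use Proposition~\ref{p:cont} with this $\delta$.

\smallskip\noindent\underline{Step 1}: A modified equation with an $m$-dimensional kernel.

Every complex $d\times d$ matrix $\xi$ with $\|\xi\|\le1$ has a unique decomposition
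\[
g^K\xi=\begin{pmatrix}F&b\\b'&Y\end{pmatrix}+\lambda,\qquad\operatorname{tr}F=0,\quad\lambda\in\C .
\]
With $D=\delta+Y$ define
\[
E(w,\xi)=E^0+\lambda,\qquad\Delta(w,\xi)=U\begin{pmatrix}bD^{-1}b'&b\\b'&D\end{pmatrix}U^{-1}.
\]
The matrix $\Delta(w,\xi)$ has the form \eqref{e:param}, with
\[
S=U\begin{pmatrix}1&bD^{-1}\\-D^{-1}b'&1\end{pmatrix},\qquad X=Y+b'bD^{-1}.
\]
For large $R$ we have $\|D^{-1}\|\le2|g|^{-\kappa}$, $\|S^{\pm1}\|\le2$ and $\|X\|\le|g|^{\kappa+1}$. In place of \eqref{e:fix} we solve
\begin{equation}\label{e:mod}
\Delta+E+\Sigma(g,E,\Delta)+U(F\oplus0)U^{-1}=0 .
\end{equation}
This is the equation $\xi=\Psi(w,\xi)$, where
\[
\Psi=-g^{-K}\Big((bD^{-1}b'\oplus\delta)+E^0+\sum_{p\ge1,\,q\ge0}g^p\,U^{-1}T_{p,q}U\Big).
\]
Let $\Psi_N$ be the same expression with the sum restricted to $p+q\le N$. By Proposition~\ref{p:cont}, $\Psi_N$ is holomorphic for $w\in\UU_N$. The function $\Psi$ is holomorphic on the half strip $\UU_\infty=\{w\in\DD_R:|\im w|\le\alpha\}$, which lies in every $\UU_N$.

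For real $w$, \eqref{e:fix}, \eqref{e:base} and the Lipschitz bound in \eqref{e:Sb} give $\Psi=O(g)$. Fix a large $N_1\ge2K+2$. By \eqref{e:key}, $g^K\Psi_{N_1}$ is bounded on $\UU_{N_1}$, and it is $O(g^{K+1})$ on the real axis. By \eqref{e:incl} and Lemma~\ref{l:pl}(a), after enlarging $R$ we have $\|\Psi_{N_1}\|\le|g|^{1/2}$ on $\DD_R$, uniformly in $\xi$. Using \eqref{e:key} again,
\[
\|\Psi_N\|\le2|g|^{1/2}\quad\text{on }\UU_N,\qquad N_1\le N\le\infty ,
\]
where $\Psi_\infty=\Psi$. By Cauchy's estimate, $\Psi_N(w,\cdot)$ is a contraction of $\{\|\xi\|\le1/2\}$ with constant $1/2$. Its fixed point $\xi_N(w)$ is holomorphic on $\UU_N$. For large $N$,
\begin{equation}\label{e:approx}
\|\xi_\infty(w)-\xi_N(w)\|\le2\sup_\xi\|\Psi-\Psi_N\|\le|g|^{N/4}\qquad\text{on }\UU_\infty .
\end{equation}

\smallskip\noindent\underline{Step 2}: The block $F$ of the solution $\xi_\infty$ vanishes.

Let $w$ be real, and let $\tilde\Delta$ be obtained from $\Delta_g$ by replacing the flat eigenvalues by $0$. It has rank $d-m$. By \eqref{e:base}, the lower right block of $U^{-1}\tilde\Delta U$ is invertible, so its Schur complement vanishes. Hence
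\[
(E_g,\tilde\Delta)=\big(E(w,\tilde\xi),\Delta(w,\tilde\xi)\big)
\]
for some $\tilde\xi=O(g)$ whose block $F$ is zero. By \eqref{e:fix} and \eqref{e:Sb}, $\tilde\xi-\Psi(w,\tilde\xi)$ is flat. Since $\Psi$ is a contraction, $\xi_\infty-\tilde\xi$ is flat as well.

The entries of $g^{-K}F$ are fixed linear functions of $\xi_\infty$, and we have just shown that they are flat. By \eqref{e:approx}, a constant multiple of each entry satisfies the assumptions of Proposition~\ref{p:qa}. Thus $F=0$ for large real $w$.

\smallskip\noindent\underline{Step 3}: Multiplicity and energy.

For real $w$, \eqref{e:refl} gives $\Psi(w,\xi^*)=\Psi(w,\xi)^*$. By uniqueness of the fixed point, $\xi_\infty$ is self-adjoint. So $E(w,\xi_\infty)$ is real, and $\Delta(w,\xi_\infty)$ is non-negative with an $m$-dimensional kernel. By \eqref{e:mod} and Step 2, this pair solves \eqref{e:fix}. By Proposition~\ref{p:eff} it equals $(E_g,\Delta_g)$. This proves Theorem~\ref{t:split}, Theorem~\ref{t:main}(i), and the analyticity of $E_g$.

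We have $\ker\Delta_g=S(\C^m\oplus0)$, and $S$ converges as $g\downarrow0$. So Proposition~\ref{p:eff} also gives the limit of $\Pi_g$ in (ii).

To prove (iv), note that by (iii) the difference $E_g-E_g'$ is either flat or asymptotic to a nonzero multiple of a monomial. Both constructions are valid on common domains $\UU_N$. By \eqref{e:approx}, the functions $E(w,\xi_N)-E'(w,\xi_N')$ approximate $E_g-E_g'$ as required in Proposition~\ref{p:qa}. So a flat difference vanishes.

\smallskip\noindent\underline{Step 4}: $\Pi_g$ is analytic.

Fix a small $g_1>0$. For complex $g$ near $g_1$, the continued pair $(E_g,\Delta_g)$ has the form \eqref{e:param} with nearly positive $\delta_i$. It is therefore $(\Gamma_0,\infty,48)$-admissible. The corresponding function $\GG_g(z)$ is holomorphic in $(g,z)$ and bounded by $C/|z|$. For $g,g'$ near $g_1$ consider the linear equation
\[
Z=1+\sum_{n\ge1}\sum_{\pi\in\mathcal C_n}\sum_{j=1}^{2n-1}g^jg'^{\,2n-j}\,\Am_\pi[\GG_g,\dots,\GG_g,\ \GG_gZ\GG_{g'},\ \GG_{g'},\dots,\GG_{g'}],
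\]
where $Z$ occurs in the $j$-th slot. By Lemma~\ref{l:tree}, the right side is a contraction in the supremum norm on $\Gamma_0$. So there is a unique bounded solution. It satisfies $\|Z\|\le2$ and is holomorphic in $(g,g',z)$. For real $g,g'$ and $z>0$,
\[
\big\langle(H_g-E_g+z)^{-1}(H_{g'}-E_{g'}+z)^{-1}\big\rangle_\Omega=\GG_g(z)Z(z)\GG_{g'}(z).
\]
For large $z$ this follows from the resummation in Step 1 of Proposition~\ref{p:eff}, with one marked point between the two resolvents. It extends to all $z>0$ by analyticity.

For $v\in\mathcal H_{\rm at}$ let $\psi_z(g)=z(H_g-E_g+z)^{-1}(v\otimes\Omega)$. This vector is real analytic in $g$. We have shown that $\langle\psi_z(g),\psi_z(g')\rangle$ extends holomorphically to a bidisc $|g-g_1|,|g'-g_1|<r$, with radius and bound independent of $z$. By Cauchy's estimate, the $n$-th Taylor coefficient of $\psi_z$ at $g_1$ has squared norm at most $Cr^{-2n}$. Thus the $\psi_z$ extend to a locally bounded holomorphic family on $|g-g_1|<r$.

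For real $g$ we have $\psi_z(g)\to\Pi_g(v\otimes\Omega)$ as $z\downarrow0$. By Vitali's theorem, $\Pi_g(v\otimes\Omega)$ is analytic near $g_1$. By Proposition~\ref{p:eff} these vectors span $\ran\Pi_g$, whose dimension is constant. So $\ran\Pi_g$ has an analytic basis near $g_1$, and $\Pi_g$ is analytic there.
\end{proof}

\section{Accumulating Level Crossings}\label{s:ex}

\begin{proof}[Proof of Theorem \ref{t:ex}]
For $x\in\C\setminus[-1,0]$ let
\[
u=(1+1/x)^{1/4},\qquad T(x)=e^{-u}\sin\frac{u-1}2 .
\]
Since $|\arg u|<\pi/4$, we have $|T|\le e^{-|u|/3}$. Also $T(\infty)=0$. By Cauchy's formula,
\[
T(x)=\int_0^1\frac{j(\omega)}{\omega+x}\,d\omega,\qquad j(\omega)=-\frac1\pi\im T(-\omega+i0).
\]
The function $j$ is bounded and analytic on $(0,1)$, and all its derivatives tend to $0$ as $\omega\downarrow0$. Put $j_1=C\omega^3$ and $j_2=j_1+j$ on $[0,1]$, with $C$ so large that $j_2\ge0$. Extend both by zero. With the standard basis $e_0,e_1,e_2$ of $\C^3$, define
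\[
G(k,\lambda)=\Big(\frac{j_\lambda(|k|)}{4\pi|k|^2}\Big)^{1/2}|e_0\rangle\langle e_\lambda|,\qquad\lambda=1,2 .
\]
Then Hypothesis \ref{h1} holds, and $J$ has the stated properties.

The vector $e_0\otimes\Omega$ is an eigenvector with eigenvalue $0$. For $\lambda=1,2$, the vector $e_\lambda\otimes\Omega$ and the states $e_0\otimes f$ with one boson of polarization $\lambda$ span a reducing subspace. In this subspace, the only negative spectrum is the simple eigenvalue $-x_\lambda(g)$, where
\[
x_\lambda=g^2S_\lambda(x_\lambda),\qquad S_\lambda(x)=\int_0^1\frac{j_\lambda(\omega)}{\omega+x}\,d\omega .
\]
The orthogonal complement of these three subspaces is orthogonal to $\C^3\otimes\Omega$. By Proposition~\ref{p:eff}, for small $g$ it contains no ground state. Hence $E_g=-\max(x_1,x_2)$. The multiplicity is two if $x_1=x_2$, and one otherwise.

Both $x_\lambda$ are analytic for $g>0$, with $x_1'>0$ and $x_1\sim S_1(0)g^2$. Since $S_2-S_1=T$, the mean value theorem gives
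\[
x_2-x_1=\frac{g^2\,T(x_1)}{1-g^2S_2'(\tilde x)}
\]
for some $\tilde x>0$. The denominator is at least $1$ and is bounded. The positive zeros of $T$ are the points where $u=1+2\pi n$, $n\ge1$. They are simple and accumulate at $0$. So $x_2-x_1$ has a sequence of simple zeros $g_n\downarrow0$, and no other zeros. At each $g_n$ the function $E_g$ has a kink.
\end{proof}

In this example $x_2-x_1$ is flat. The splitting is thus invisible at every order of perturbation theory. Comparison with the model $j_2=j_1$ shows that Theorem~\ref{t:main}(iv) fails as well.

\begin{remark}\label{r:log}\rm
Take instead $j_1=\omega^3$ on $[0,1]$ and $j_2=0$. Then both hypotheses hold, and the degeneracy is lifted at second order. We have $S_1(x)=\frac13-\frac x2+x^2-x^3\log(1+1/x)$. So the expansion of $E_g$ contains the term $\frac2{27}g^8\log(1/g)$, and $E_g$ is not analytic at $g=0$. This possibility was anticipated in \cite{HL18}.
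\end{remark}

\appendix
\section{Series in Iterated Logarithms}\label{s:app}

A restricted analytic function is a function which is real analytic near a compact cube and is set to zero outside the cube. A function is \textbf{globally subanalytic} if it is definable over the real field from restricted analytic functions. All semialgebraic functions are of this kind. We use three known facts.

\begin{itemize}
\item[(F1)] A globally subanalytic function is given piecewise by terms built from arithmetic operations, roots and restricted analytic functions. The finitely many pieces are defined by sign conditions on such terms \cite{DMM}.
\item[(F2)] If $f(x,y)$ is globally subanalytic and integrable in $y$ for every $x$, then $\int f(x,y)dy$ is a polynomial in globally subanalytic functions of $x$ and in logarithms of positive such functions \cite{CLR}, \cite[Theorem 1.3]{CM}.
\item[(F3)] In a totally ordered abelian group, any finitely many positive elements are non-negative integer combinations of positive elements which are linearly independent over $\Z$ \cite{El}.
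\end{itemize}

The following lemma is essentially known, and \cite{KS} contains much more general results. We include the short proof.

\begin{lemma}\label{l:K}
(a) $\KK$ is an ordered field. It is closed under logarithms of positive elements and under substitution into globally subanalytic functions.

(b) As a function of $w=\log(1/g)$, every nonzero element $\mathfrak m_0\Phi(\mathfrak m_1,\dots,\mathfrak m_r)$ of $\KK$ extends holomorphically to $\DD_R$ for large $R$. There it equals $\Phi(0)\mathfrak m_0(1+o(1))$ as $|w|\to\infty$.
\end{lemma}

\begin{proof}
(a) We first show that every convergent power series in small monomials lies in $\KK$. By (F3) we may assume that these monomials $\mathfrak n=(\mathfrak n_1,\dots,\mathfrak n_r)$ are multiplicatively independent. By Dickson's lemma, the support of a nonzero series has finitely many minimal exponents $\alpha_i$. So the series equals $\sum_i\mathfrak n^{\alpha_i}\Phi_i(\mathfrak n)$, with convergent $\Phi_i$ and $\Phi_i(0)\ne0$. The monomials $\mathfrak n^{\alpha_i}$ are distinct. Factoring out the largest one gives the required form.

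Closure under sums follows by factoring out the larger leading monomial. Closure under products, inverses and roots is clear. A bounded element of $\KK$ is a convergent series in small monomials, so $\KK$ is closed under restricted analytic functions. The logarithm of a monomial is a linear combination of monomials, which gives closure under logarithms. Every element has an eventually constant sign. Now (F1) completes the proof.

(b) On $\DD_R$ we have $|e^{-w}|\le e^{-R|w|^{1/2}}$. For $j\ge1$, the function $\log_jw$ is holomorphic there and asymptotic to $\log_j|w|$. Hence small monomials tend to $0$ uniformly on $\DD_R$.
\end{proof}

\end{document}
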